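\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref,bm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bx}{\bm{\xi}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bM}{\bm{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hn}{\widehat{\nabla}}
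\newcommand{\inn}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Two phase micropolar fluid flow with nonlocal energies in three dimensions: Strong well-posedness, non-existence and regularity of weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal Abels--Garcke--Gr\"un model for two incompressible fluids with different densities and viscosities, together with its micropolar extension, in a bounded three-dimensional domain. We prove local strong well-posedness for $H^1$ velocities and merely measurable initial phase fields. For a positive mobility the initial phase field has to be separated from the pure phases. For a degenerate mobility it is arbitrary, so that sharp interfaces are allowed. The separation cannot be dropped: whenever the densities differ, there are data with the regularity that yields global strong solutions in 2D for which the 3D problem has no strong solution on any time interval. We also prove weak--strong uniqueness and a Prodi--Serrin criterion involving only the velocity, and we show that every finite energy weak solution is strong outside a bounded set of times of zero $\frac12$-dimensional Hausdorff measure.
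\end{abstract}

\section{Introduction}
A micropolar fluid \cite{Eringen} carries, besides its velocity $\bu$, a micro-rotation $\bo$ that describes the spin of suspended particles. A diffuse interface model for two such fluids with different densities was derived in \cite{CHLS}, extending the Newtonian model of Abels, Garcke and Gr\"un \cite{AGG}. With the nonlocal free energy of Giacomin and Lebowitz \cite{GL}, and with surface tension and interfacial width set to one, it takes the form
\begin{subequations}\label{model}
\begin{align}
& \div \bu = 0, \\
& \pd_t(\rho \bu) + \div((\rho\bu + \bm J) \otimes \bu) - \div(2\eta\D\bu + 2\eta_r\W\bu) + \nabla p = \mu\nabla\phi + 2\curl(\eta_r\bo), \label{model:u}\\
& \pd_t(\rho \bo) + \div((\rho\bu + \bm J) \otimes \bo) - \div(c_0(\div\bo)\mathbb I + 2c_d\D\bo + 2c_a\W\bo) \notag \\
& \qquad = 2\eta_r(\curl\bu - 2\bo), \label{model:w}\\
& \pd_t\phi + \bu\cdot\nabla\phi = \div(m\nabla\mu), \qquad \mu = a\phi - K\star\phi + F'(\phi). \label{model:phi}
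\end{align}
\end{subequations}
Here $\phi\in[-1,1]$ is the phase field, $\mu$ the chemical potential and $p$ the pressure, and $\D$, $\W$ are the symmetric and antisymmetric parts of the gradient. The mobility $m$ and the viscosities $\eta,\eta_r,c_0,c_d,c_a$ are functions of $\phi$. If $\overline\rho_1,\overline\rho_2$ are the densities of the two fluids, then
\[
\rho = \tfrac{\overline\rho_1+\overline\rho_2}{2} + \rho'\phi, \qquad \rho' = \tfrac{\overline\rho_1-\overline\rho_2}{2}, \qquad \bm J = -\rho' m(\phi)\nabla\mu .
\]
Moreover $(K\star\phi)(x) = \int_\Omega K(x-y)\phi(y)\,dy$ and $a = K\star1$. The main example for $F$ is the logarithmic potential
\begin{equation}\label{log}
F(s) = \tfrac\theta2\big((1+s)\log(1+s) + (1-s)\log(1-s)\big) - \tfrac{\theta_c}{2}s^2 .
\end{equation}
We pose \eqref{model} in a bounded domain $\Omega\subset\R^3$, with $\bu=\bo=\bm 0$ and $m\nabla\mu\cdot\bm n=0$ on $\pd\Omega$. As in \cite{CL} we call it the nMAGG model. For $\eta_r\equiv0$ and $\bo\equiv\bm0$ it is the nonlocal Abels--Garcke--Gr\"un (nAGG) model, to which all our results apply.

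Global weak solutions of the nAGG model were constructed by Frigeri for positive \cite{Fri1} and for degenerate \cite{Fri2} mobility. Gal, Giorgini, Grasselli and Poiatti \cite{GGGP} obtained global strong solutions in two dimensions, for constant mobility and data with
\begin{equation}\label{2Dclass}
\bu_0\in H^1_0, \quad \div \bu_0 = 0, \quad \phi_0\in H^1, \quad F'(\phi_0)\in H^1, \quad |\overline{\phi_0}|<1,
\end{equation}
and proved their uniqueness when $\|\phi_0\|_{L^\infty}<1$. Chan and Lam \cite{CL} extended the weak existence theory for positive mobility, and the two-dimensional strong theory, to the nMAGG model. In three dimensions, Hurm, Knopf and Poiatti \cite{HKP} proved local strong well-posedness when density, viscosity and mobility are all constant. For \eqref{model:phi} alone with constant mobility, separation from the pure phases in three dimensions is due to Poiatti \cite{Poi}, see also \cite{Gio}, and Poiatti and Signori \cite{PS} developed a regularity theory for prescribed velocities in $L^4(0,T;L^6)$.

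For the \emph{local} AGG model, three-dimensional strong solutions, weak--strong uniqueness and eventual regularity are known \cite{Gio3D,AGGi}. There the phase field solves a fourth order equation and is much smoother. In the nonlocal model it solves a second order equation, and local strong well-posedness in three dimensions is stated as an open problem in \cite{CL}, for both the nAGG and the nMAGG model. The obstruction was identified in \cite{GGGP}: the natural bounds $\mu,\bu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ do not place $(\nabla\mu\cdot\nabla)\bu$ in $L^2(0,T;L^2)$. It is suggested in \cite{CL} that more regular data should be used.

We show that smoothness of $\phi_0$ is not needed at all, and that what matters is its distance from the pure phases. The results are the following.
\begin{itemize}
\item \emph{Strong well-posedness} (Theorem \ref{thm:strong}). For $(\bu_0,\bo_0)\in H^1_0$ and any measurable $\phi_0$ with $\|\phi_0\|_{L^\infty}<1$ there is a local solution with $(\bu,\bo)\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$. It depends continuously on the data and is unique among all weak solutions. The contrasts in density, viscosity and mobility are arbitrary. For a degenerate mobility such as $m(s)=1-s^2$, every measurable $\phi_0$ with $|\phi_0|\le1$ is allowed.
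\item \emph{Regularity of weak solutions} (Theorem \ref{thm:weak}). The theorems of Leray, Scheffer, Prodi and Serrin \cite{Leray,Scheffer,Prodi,Serrin} on the Navier--Stokes equations hold for \eqref{model}. The singular times of any finite energy weak solution form a bounded set of zero $\frac12$-dimensional Hausdorff measure, and there are none while $\bu\in L^r_tL^q_x$ with $\frac2r+\frac3q=1$, $q>3$. No separation of $\phi_0$ is assumed here.
\item \emph{Non-existence} (Theorem \ref{thm:non}). If the mobility is positive and $\overline\rho_1\neq\overline\rho_2$, there are data satisfying \eqref{2Dclass} that admit no strong solution on any interval $[0,T]$. Thus the existence theorems of \cite{GGGP,CL} are false in three dimensions, even locally in time.
\end{itemize}

The first result rests on two estimates. The obstructing term is square integrable because $\phi$ is a \emph{bounded solution of a parabolic equation}: its gradient satisfies an inequality of Carleson type (Proposition \ref{prop:Carleson}), in the spirit of Fefferman and Stein \cite{FS}. The constant in this inequality is large and does not decrease with $T$. We make it small by subtracting from $\phi$ a smooth approximation at the parabolic scale $\sqrt t$, a use of small oscillation that is classical for quasilinear equations \cite{LSU}. The price is a singular term $\int t^{-1}\|\nabla\bu\|^2dt$. For zero initial data this term is controlled by the kinetic energy identity, which requires no regularity of the coefficients. Time weights are also central to the theory of inhomogeneous Navier--Stokes flows with bounded density \cite{PZZ,DM}, where the viscosity is constant and there is no flux $\bm J$.

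The non-existence result has a physical mechanism. A droplet of radius $R$ in an almost pure phase dissolves in a time much shorter than $R^2$. The density then changes by a fixed amount, and a strong solution cannot adjust its velocity fast enough to balance the momentum.

Section \ref{sec:prelim} fixes the assumptions and the notions of solution. Section \ref{sec:CH} treats the phase field for a given velocity. The three theorems are stated and proved in Sections \ref{sec:strong}, \ref{sec:weak} and \ref{sec:non}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and convention.}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\inn\cdot\cdot$ for the pairing of $H^1(\Omega)^*$ with $H^1(\Omega)$, $\overline g$ for the mean of $g$, and $Q=\Omega\times(0,T)$. If $\overline g=0$, then $\|g\|_*=\|\nabla A_N^{-1}g\|$, where $A_N$ is the Neumann Laplacian. Velocity and micro-rotation are combined into $\bw=(\bu,\bo)$. For $\bz=(\bv,\bx):\Omega\to\R^6$ we put $\hn\bz=(\bz,\nabla\bz)$.

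\subsection{Functional setting}
Let $\HH_\sigma$ and $\HH^1_\sigma$ be the closures of the divergence-free fields of $C_c^\infty(\Omega;\R^3)$ in $L^2$ and $H^1$. Set
\[
\bH=\HH_\sigma\times L^2(\Omega;\R^3),\qquad \bV=\HH^1_\sigma\times H^1_0(\Omega;\R^3),\qquad \bV^2=\bV\cap H^2(\Omega;\R^6),
\]
and let $\PP$ be the orthogonal projection of $L^2(\Omega;\R^6)$ onto $\bH$. The space of strong solutions is $X_T=H^1(0,T;\bH)\cap L^2(0,T;\bV^2)\subset C([0,T];\bV)$, with norm
\[
\|\bz\|_{X_T}^2=\sup_{[0,T]}\|\nabla\bz\|^2+\int_0^T\|\pd_t\bz\|^2+\|\bz\|_{H^2}^2\,dt .
\]
A \emph{smooth field} is a finite sum of products $g(t)\by(x)$ with $g\in C^\infty([0,T])$ and $\by\in\bV\cap C^\infty(\overline\Omega)$. By eigenfunction expansion and mollification in time, smooth fields are dense in $X_T$, and those vanishing near $t=0$ are dense in $X_T^0=\{\bz\in X_T:\bz(0)=\bm0\}$.

For $3<q\le\infty$ we always define $r$ by $\frac2r+\frac3q=1$, and we write
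\[
S_q(\bu,T)=T^{1/2}+\|\bu\|_{L^r(0,T;L^q)} .
\]
The inequalities of H\"older and Gagliardo--Nirenberg give, with $C$ independent of $T$,
\begin{equation}\label{Serrin}
\|(1+|\bu|)g\|_{L^2(Q)}\le C\,S_q(\bu,T)\big(\|g\|_{L^\infty(0,T;L^2)}+\|g\|_{L^2(0,T;H^1)}\big).
\end{equation}

\subsection{Main assumptions}
The following are assumed throughout.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$, ref=$\mathrm{A\arabic*}$]
\item\label{A1} $\Omega\subset\R^3$ is a bounded domain with $C^\infty$ boundary.
\item\label{A2} $K\in W^{1,1}(\R^3)$ is even.
\item\label{A3} $\overline\rho_1,\overline\rho_2>0$. The functions $m,\eta,\eta_r,c_0,c_d,c_a$ are Lipschitz on $[-1,1]$, with $\eta,c_0,c_d,c_a>0$ and $m,\eta_r\ge0$. Moreover $F\in C^2(-1,1)$ and $F''$ is locally Lipschitz.
\end{enumerate}
In addition, one of the following holds for some $\hat\alpha>0$.
\begin{enumerate}[label=$(\mathrm{B\arabic*})$, ref=$\mathrm{B\arabic*}$]
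\item\label{B1} (Positive mobility.) $m\ge m_*>0$, $F'(s)\to\pm\infty$ as $s\to\pm1$, and $F''(s)+a(x)\ge\hat\alpha$.
\item\label{B2} (Degenerate mobility.) $m(\pm1)=0$, $mF''$ extends to a Lipschitz function on $[-1,1]$, and $m(s)(F''(s)+a(x))\ge\hat\alpha$.
\end{enumerate}
If $\inf a>\theta_c-\theta$, the potential \eqref{log} satisfies \eqref{B1} with any positive $m$, and \eqref{B2} with $m(s)=1-s^2$. Apart from these lower bounds we use only that $a\in W^{1,\infty}(\Omega)$, so the variant without the term $a\phi$ studied in \cite{GGGP} is covered as well.

A measurable function $\phi_0$ is \emph{admissible} if $\|\phi_0\|_{L^\infty}<1$ in case \eqref{B1}, and if $\|\phi_0\|_{L^\infty}\le1$ in case \eqref{B2}.

\subsection{Weak and strong solutions}
As is usual for degenerate mobilities \cite{Fri2}, we eliminate $\mu$. Let
\[
\lambda(x,s)=m(s)(F''(s)+a(x)),\qquad \Lambda(x,s)=\int_0^s\lambda(x,\sigma)\,d\sigma .
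\]
Note that $\nabla_x\Lambda=(\int_0^sm)\nabla a$ is bounded uniformly in $s$. The flux $m\nabla\mu$ equals
\begin{equation}\label{flux}
\bj=\lambda(\cdot,\phi)\nabla\phi+m(\phi)(\phi\nabla a-\nabla K\star\phi)=\nabla[\Lambda(\cdot,\phi)]+\bh(\phi),
\end{equation}
which defines $\bh(\phi)$. Both $\mu\nabla\phi$ and $-\phi\nabla\mu$ differ by a gradient from the first component of
\[
\bff(\phi)=\big(\phi\,\nabla K\star\phi-\tfrac12\phi^2\nabla a,\ \bm0\big).
\]
On functions with $|\phi|\le1$, the maps $\bh$ and $\bff$ are bounded in $L^\infty(\Omega)$ and Lipschitz in every $L^p(\Omega)$. The total mass flux is $\bM=\rho(\phi)\bu-\rho'\bj$. The viscous terms define the symmetric form
\begin{align*}
\fa(\phi;\bw,\bz)=\int_\Omega{}&2\eta\D\bu:\D\bv+\eta_r(\curl\bu-2\bo)\cdot(\curl\bv-2\bx)\\
&+c_0\div\bo\div\bx+2c_d\D\bo:\D\bx+2c_a\W\bo:\W\bx\,dx ,
\end{align*}
which by Korn's inequality is bounded and coercive on $\bV$, uniformly in $\phi$.

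Given $\bu\in L^2(0,T;\HH_\sigma)$, a \emph{phase field driven by $\bu$} is a function $\phi$ in
\[
Z_T=L^\infty(Q)\cap L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)
\]
such that $|\phi|\le1$, with $|\phi|<1$ a.e.\ in case \eqref{B1}, $\bj\in L^2(Q)$, and
\begin{equation}\label{weak:phi}
\inn{\pd_t\phi}{\zeta}+(\bj-\phi\bu,\nabla\zeta)=0\qquad\text{for all }\zeta\in H^1(\Omega)\text{ and a.e.\ }t .
\end{equation}
Its mean is conserved, and $\inn{\pd_t\rho(\phi)}{\zeta}=(\bM,\nabla\zeta)$. We use freely the chain rule in time for $C^2$ functions of elements of $Z_T$, which follows by mollification.

A \emph{weak solution} on $[0,T]$ consists of $\bw\in C_w([0,T];\bH)\cap L^2(0,T;\bV)$ and a phase field $\phi$ driven by $\bu$, such that
\begin{equation}\label{weak:w}
(\rho\bw,\bz)\Big|_s^t=\int_s^t\big(\rho\,\pd_t\bz+(\bM\cdot\nabla)\bz,\bw\big)-\fa(\phi;\bw,\bz)+(\bff(\phi),\bz)\,d\tau
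\end{equation}
for all $\bz\in C^1([0,T];\bV^2)$ and $s\le t$, and
\begin{equation}\label{kinetic}
\frac12\int_\Omega\rho|\bw|^2dx\,\Big|_s^t+\int_s^t\fa(\phi;\bw,\bw)\,d\tau\le\int_s^t(\bff(\phi),\bw)\,d\tau
\end{equation}
for $s=0$ and almost all $s>0$, and all $t\in[s,T)$. A \emph{strong solution} is a weak solution with $\bw\in X_T$ and admissible $\phi(0)$.

In case \eqref{B1}, a \emph{finite energy weak solution} is defined in the same way, but with $F(\phi(0))\in L^1(\Omega)$, $|\overline{\phi(0)}|<1$, $\mu\in L^2(0,T;H^1(\Omega))$, and with \eqref{kinetic} replaced by
\begin{equation}\label{total}
\int_\Omega\frac\rho2|\bw|^2+F(\phi)+\frac\phi2(a\phi-K\star\phi)\,dx\,\Big|_s^t+\int_s^t\fa(\phi;\bw,\bw)+(m\nabla\mu,\nabla\mu)\,d\tau\le0 .
\end{equation}
Such solutions exist for all $\bw(0)\in\bH$, all such $\phi(0)$ and all $T$, by \cite[Theorem 3.1]{CL}, under further conditions on $F$ and $K$ that admit \eqref{log}. By concatenation they exist on $[0,\infty)$. They are weak solutions in our sense. Indeed, $F$ is convex up to a quadratic term, so by the chain rule for convex functionals \cite{CKRS} the free energy changes at the rate $\inn{\pd_t\phi}\mu=-(m\nabla\mu,\nabla\mu)-(\bff(\phi),\bw)$. Subtracting this from \eqref{total} gives \eqref{kinetic}.

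\section{The convective nonlocal Cahn--Hilliard equation}\label{sec:CH}

\subsection{Separation from the pure phases}
We need a separation estimate that does not depend on the velocity, whereas \cite{PS} requires $\bu\in L^4(0,T;L^6)$. We obtain it by comparing integrated distribution functions, as in the symmetrization method of Talenti and Bandle \cite{Talenti,Bandle}.

\begin{lem}\label{lem:sep}
Assume \eqref{B1} and let $k_0\in[0,1)$. There is a constant $C_s$, and for each $k_*\in[\frac{1+k_0}2,1)$ a number $k^*\in(k_*,1)$, all independent of $\bu$ and $T$, such that every phase field with $\phi(0)=\phi_0$ and $|\overline{\phi_0}|\le k_0$ satisfies
\[
\|\phi(t)\|_{L^\infty}\le k^*\qquad\text{for all }t\ge C_s(1-k_*)\,|\{|\phi_0|>k_*\}|^{1/3}.
\]
\end{lem}

\begin{proof}
Let $\beta(s)=m_*(F''(s)+\inf a)\ge m_*\hat\alpha$ and $G=2\|m\|_{L^\infty}\|\nabla K\|_{L^1}$. With $C_1=(G+1)^2/4$,
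\begin{equation}\label{jlower}
\bj\cdot\nabla\phi\ge\beta(\phi)|\nabla\phi|^2-G|\nabla\phi|\ge|\nabla\phi|-C_1/\beta(\phi).
\end{equation}
We prove the upper bound for $\phi$; the lower bound is symmetric. For $k\in[k_*,1]$ put $y(t,k)=\int_\Omega(\phi(t)-k)_+dx$. This function is continuous, $-\pd_ky=|\{\phi(t)>k\}|$, and $\pd_k^2y$ is the image of Lebesgue measure under $\phi(t)$. Conservation of mass gives $|\{\phi>k\}|\le\frac{2+2k_0}{3+k_0}|\Omega|$. By the relative isoperimetric inequality, the perimeter of $\{\phi>k\}$ in $\Omega$ is therefore at least $c_1|\pd_ky|^{2/3}$, with $c_1=c_1(\Omega,k_0)>0$.

Let $0\le\chi\in C_c^\infty(k_*,1)$ and test \eqref{weak:phi} with $\int_{k_*}^\phi\beta\chi\,dk$. The convective term vanishes, and \eqref{jlower} gives
\[
\frac d{dt}\int\beta\chi\, y\,dk\le C_1\int_\Omega\chi(\phi)\,dx-\int_\Omega(\beta\chi)(\phi)|\nabla\phi|\,dx .
\]
By the coarea formula we obtain, in the sense of distributions on $(0,T)\times(k_*,1)$,
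\begin{equation}\label{subsol}
\beta\,\pd_ty-C_1\pd_k^2y+c_1\beta\,|\pd_ky|^{2/3}\le0 .
\end{equation}

Define $g(k)=\frac{c_1}{6C_1}\int_k^{k^*}\beta$ for $k\le k^*$, and $g(k)=0$ for $k>k^*$. Since $\int^1\beta=\infty$, we can choose $k^*$ so close to $1$ that $\int_{k_*}^1g^3\,dk\ge|\Omega|$. For $\eps>0$ and $\sigma_0=|\{|\phi_0|>k_*\}|^{1/3}$ let
\[
\sigma(t)=\eps+\Big(\sigma_0-\frac{c_1t}{6(1-k_*)}\Big)_+,\qquad Y(t,k)=\eps+\int_k^1(g(s)+\sigma(t))^3\,ds .
\]
Then $|\pd_kY|^{2/3}=(g+\sigma)^2$ and $C_1\pd_k^2Y\le\frac{c_1}2\beta(g+\sigma)^2$. As $g$ is non-increasing, also $\pd_tY\ge-\frac{c_1}2(g+\sigma)^2$. Hence $Y$ satisfies the reverse of \eqref{subsol}. Because $|\pd_kY|\ge\eps^3$, the difference $z=y-Y$ satisfies
\[
\beta\,\pd_tz\le C_1\pd_k^2z+c_1\eps^{-1}\beta\,|\pd_kz| .
\]
We have $y(0,k)\le(1-k)\sigma_0^3$ and $y(t,k)\le(1-k)|\Omega|$. So $z<0$ at $t=0$, at $k=k_*$, and for $k$ near $1$ uniformly in $t$. On the remaining compact range of $k$ the function $\beta$ is bounded. Testing with $z_+$, after mollification in time, and applying Gronwall's inequality gives $z\le0$. Letting $\eps\to0$ we find $y(t,k^*)=0$ for $t\ge6(1-k_*)\sigma_0/c_1$.
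\end{proof}

\begin{remark}\label{rem:sep}
The proof uses only $|\phi|\le1$, \eqref{weak:phi} and \eqref{jlower}. It gives the same $k^*$ for any flux satisfying \eqref{jlower} with a positive continuous function that agrees with $\beta$ on $[-k^*,k^*]$.
\end{remark}

Let $\phi_0$ be admissible with $\|\phi_0\|_{L^\infty}\le k_0$, where $k_0<1$ in case \eqref{B1} and $k_0=1$ in case \eqref{B2}. Every phase field starting from $\phi_0$ then takes its values, for all times, in a compact interval $I=I(k_0)$. In case \eqref{B1} this is the interval $[-k^*,k^*]$ belonging to $k_*=\frac{1+k_0}2$, and in case \eqref{B2} it is $[-1,1]$. On $\overline\Omega\times I$ the function $\lambda$ is Lipschitz, and $0<\lambda_*\le\lambda\le\lambda^*$. Until the end of Section \ref{sec:strong} all phase fields take values in such an interval $I$. Unless stated otherwise, constants depend on the data in \eqref{A1}--\eqref{A3}, on $I$ and on $q$, but not on $T$.

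\subsection{Well-posedness for a given velocity}

\begin{lem}\label{lem:CH}
Let $\phi_0$ be admissible and $\bu\in L^2(0,T;\HH_\sigma\cap L^\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is exactly one phase field $\phi$ driven by $\bu$ with $\phi(0)=\phi_0$.
\item If $\phi_1$ is driven by $\bu_1\in L^2(0,T;\HH_\sigma)$ and has the same mean as $\phi$, then
\begin{equation}\label{H-1}
\begin{aligned}
&\sup_{[0,t]}\|\phi_1-\phi\|_*+\|\phi_1-\phi\|_{L^2(0,t;L^2)}\\
&\quad\le Ce^{CS_\infty(\bu,t)^2}\Big(\|\phi_1(0)-\phi_0\|_*+\int_0^t\|\bu_1-\bu\|\,d\tau\Big).
\end{aligned}
\end{equation}
\item If $\phi_n$ is driven by $\bu_n$, with $\bu_n\to\bu$ in $L^2(Q)$ and $\phi_n(0)\to\phi_0$ in $L^2(\Omega)$, then $\phi_n\to\phi$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$.
\item If $\pd_t\bu\in L^2(Q)$ and $\phi_0\in H^1(\Omega)$, then
\begin{equation}\label{reg:phi}
\begin{gathered}
\phi\in L^\infty(0,T;H^1)\cap L^4(0,T;W^{1,4})\cap H^1(0,T;L^2)\cap W^{1,\infty}(0,T;H^1(\Omega)^*),\\
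\div\bj\in L^2(Q),\qquad\text{and in case \eqref{B1}}\quad\mu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\end{gathered}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(ii) Let $\varphi=\phi_1-\phi$. Use the second form of \eqref{flux}, write $\phi_1\bu_1-\phi\bu=\phi_1(\bu_1-\bu)+\varphi\bu$, and test with $A_N^{-1}\varphi$. This gives
\[
\tfrac12\tfrac d{dt}\|\varphi\|_*^2+\lambda_*\|\varphi\|^2\le\big(C(1+\|\bu\|_{L^\infty})\|\varphi\|+\|\bu_1-\bu\|\big)\|\varphi\|_*,
\]
and \eqref{H-1} follows. If $\phi_1$ solves \eqref{weak:phi} only up to an additional flux $\bm e$, the same estimate holds with $\|\bu_1-\bu\|+\|\bm e\|$ under the integral.

(i) Uniqueness follows from (ii). Let $P_I$ and $P$ be the projections of $\R$ onto $I$ and $[-1,1]$. Choose a Lipschitz function $0\le\tilde m\le\|m\|_{L^\infty}$ that equals $m$ on $I$ and vanishes outside $(-1,1)$. In \eqref{weak:phi} replace $\bj-\phi\bu$ by
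\[
\lambda(\cdot,P_I\phi)\nabla\phi+\tilde m(\phi)(\phi\nabla a-\nabla K\star P\phi)-(P\phi)\bu .
\]
Freezing $\phi$ everywhere except in $\nabla\phi$ gives a linear uniformly parabolic problem, whose solution is bounded in $L^2(0,T;H^1)\cap H^1(0,T;H^1(\Omega)^*)$ independently of the frozen function. Schauder's theorem in $L^2(Q)$ yields a solution of the modified problem. Testing with $(\pm\phi-1)_+$ shows $|\phi|\le1$. In case \eqref{B1}, Remark \ref{rem:sep} shows $\phi\in I$. So $\phi$ solves \eqref{weak:phi}.

(iii) The $\phi_n$ are bounded in $Z_T$. By the Aubin--Lions lemma and uniqueness, they converge to $\phi$ in $L^2(Q)$. Testing the difference of the equations with $\varphi_n=\phi_n-\phi$ bounds the norm of $\varphi_n$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$ by a multiple of
\[
\|\varphi_n(0)\|+\|\bu_n-\bu\|_{L^2(Q)}+\|(1+|\bu|+|\nabla\phi|)\varphi_n\|_{L^2(Q)} .
\]
This tends to zero by dominated convergence.

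(iv) Here constants may depend on the solution. The time independent function $\phi_0$ solves \eqref{weak:phi} up to a flux in $L^\infty(0,T;L^2)$, so $\|\phi(\tau)-\phi_0\|_*\le C\tau$. Apply \eqref{H-1} to $\phi_1=\phi(\cdot+\tau)$ and divide by $\tau$. This gives $\pd_t\phi\in L^\infty(0,T;H^1(\Omega)^*)\cap L^2(Q)$.

Let $\nabla\pi$, with $\overline\pi=0$, be the gradient part of $\bh(\phi)$ in the Helmholtz decomposition, so that $\pi\in L^\infty(0,T;W^{1,4})$. The bounded function $\Theta=\Lambda(\cdot,\phi)+\pi$ solves $\Delta\Theta=\pd_t\phi+\div(\phi\bu)$ with zero Neumann data. Hence $\Theta$, and then $\phi$, lies in $L^\infty(0,T;H^1)$. Therefore $\div\bj=\Delta\Theta\in L^2(Q)$ and $\Theta\in L^2(0,T;H^2)$. From $\|\nabla\Theta\|_{L^4}^2\le C\|\Theta\|_{L^\infty}\|\Theta\|_{H^2}$ we get $\nabla\phi,\bj\in L^4(Q)$. In case \eqref{B1} it follows that $\Delta\mu=\div(\bj/m(\phi))\in L^2(Q)$, again with zero Neumann data.
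\end{proof}

\subsection{An inequality of Carleson type}

\begin{lem}\label{lem:psi}
For every $\eps\in(0,1)$ there are $\kappa_\eps\in(0,\eps]$ and $C_\eps\ge1$ with the following property. If $\phi$ is driven by $\bu$ and $S_q(\bu,T)\le\kappa_\eps$, then there is a smooth function $\psi:\overline\Omega\times(0,T]\to I$ with
\begin{equation}\label{psi}
|\phi-\psi|\le\eps,\qquad|\nabla\psi|^2+|\pd_t\psi|\le C_\eps/t .
\end{equation}
\end{lem}

\begin{proof}
Write $S=S_q(\bu,T)$ and $Q_\varrho=B_\varrho\times(-\varrho^2,0)$. Fix $(x_0,t_0)\in\overline\Omega\times(0,T]$, and rescale parabolically around this point with length $c\sqrt{t_0}$, where $c=c(\Omega)$ is small. Near $\pd\Omega$, first flatten the boundary by a map of unit Jacobian and reflect $\phi$ evenly. We obtain a weak solution $v$, $|v|\le1$, of
\[
\pd_tv+\bm b\cdot\nabla v=\div(\bm A\nabla v+\bm e)\quad\text{in }Q_2 .
\]
Here $\bm A$ is measurable, bounded and uniformly elliptic, $\div\bm b=0$, and $\|\bm b\|_{L^r_tL^q_x}+\|\bm e\|_{L^\infty}\le CS$.

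Let $v_k=(\pm v-k)_+$, and let $\zeta$ be a cut-off function vanishing near the parabolic boundary. When we test with $\pm v_k\zeta^2$, the drift contributes at most $\|\bm b\,v_k\zeta\|_{L^2}\|\zeta\nabla v_k\|_{L^2}$. For small $S$ this is absorbed by means of \eqref{Serrin}, and we get
\[
\sup_t\int(v_k\zeta)^2+\iint|\nabla(v_k\zeta)|^2\le C\iint v_k^2(|\nabla\zeta|^2+|\pd_t\zeta|)+CS^2\iint_{\{v_k>0\}}\zeta^2 .
\]
De Giorgi's iteration \cite[Ch.~II, \S6]{LSU} turns these inequalities into
\begin{equation}\label{DG}
\|v-k\|_{L^\infty(Q_\varrho)}\le C\varrho^{-5/2}\|v-k\|_{L^2(Q_{2\varrho})}+CS\qquad(k\in\R,\ 0<\varrho\le\tfrac14).
\end{equation}
Let $d$ solve $\pd_td=\div(\bm A\nabla d+\bm e-v\bm b)$ in $Q_1$ with zero initial and boundary values. Then $\|d\|_{L^2(Q_1)}\le CS$. The function $z=v-d$ solves $\pd_tz=\div(\bm A\nabla z)$, so by the De Giorgi--Nash theorem \cite[Ch.~III, \S\S8,\,10]{LSU} its $C^{\gamma,\gamma/2}$ norm on $Q_{1/2}$ is at most $C\|z\|_{L^2(Q_1)}\le C$, for some $\gamma>0$. Taking $k=z(0,0)$ in \eqref{DG} gives
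\[
\operatorname{osc}_{Q_\varrho}v\le C\varrho^\gamma+C\varrho^{-5/2}S .
\]
Choose first $\varrho$ and then $\kappa_\eps$ so that this is at most $\eps$.

Thus there is $\delta=\delta(\eps)>0$ such that $\phi$ oscillates by at most $\eps$ on every cylinder $(\Omega\cap B_{\delta\sqrt{t_0}}(x_0))\times((1-\delta^2)t_0,t_0]$. Take a partition of unity $(\zeta_i)$ on $\overline\Omega\times(0,T]$ that is subordinate to such cylinders, has bounded overlap, and satisfies $|\nabla\zeta_i|^2+|\pd_t\zeta_i|\le C_\eps/t$. Put $\psi=\sum\zeta_i\phi_i$, where $\phi_i$ is the mean of $\phi$ over the $i$th cylinder.
\end{proof}

\begin{lem}\label{lem:Cacc}
Let $\phi$ be driven by $\bu$. Let $\psi$ and $\eps$ be as in Lemma \ref{lem:psi}, or let $\psi=0$ and $\eps=1$, and put $\vartheta=\phi-\psi$. If $v\in(Z_T)^N$, $0\le\Phi\in C^2(\R^N)$ and $H=\Phi(v)$, then for a.e.\ $t$
\begin{equation}\label{Cacc}
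\begin{aligned}
\frac d{dt}\int_\Omega\vartheta^2H+\lambda_*\int_\Omega|\nabla\phi|^2H\le{}&\inn{\pd_tv}{\vartheta^2\Phi'(v)}+C\eps\int_\Omega(1+|\nabla\phi|)|\nabla H|\\
&+C\int_\Omega(1+|\bu|^2+|\nabla\psi|^2+|\pd_t\psi|)H,
\end{aligned}
\end{equation}
with $C$ independent of $\eps$, $v$ and $\Phi$.
\end{lem}

\begin{proof}
By the chain rule and \eqref{weak:phi} with $\zeta=2\vartheta H$,
\[
\frac d{dt}\int_\Omega\vartheta^2H+2\int_\Omega H\big(\bj\cdot\nabla\vartheta+\vartheta\,\bu\cdot\nabla\phi+\vartheta\,\pd_t\psi\big)=\inn{\pd_tv}{\vartheta^2\Phi'(v)}-2\int_\Omega\vartheta\,\bj\cdot\nabla H .
\]
We have $|\vartheta|\le\eps$ and $|\bj|\le C(1+|\nabla\phi|)$. By \eqref{flux} and Young's inequality, the bracket is at least $\frac{\lambda_*}2|\nabla\phi|^2-C(1+|\bu|^2+|\nabla\psi|^2+|\pd_t\psi|)$.
\end{proof}

\begin{prop}\label{prop:Carleson}
Let $\phi$ be driven by $\bu$ and $S_q(\bu,T)\le1$. Then
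\begin{equation}\label{Car1}
\big\|(1+|\bu|+|\nabla\phi|)\hn\bz\big\|_{L^2(Q)}\le C\|\bz\|_{X_T}\qquad\text{for all }\bz\in X_T .
\end{equation}
If $S_q(\bu,T)\le\kappa_\eps$ and $\bz$ is a smooth field vanishing near $t=0$, then
\begin{equation}\label{Car2}
\big\|(1+|\bu|+|\nabla\phi|)\hn\bz\big\|_{L^2(Q)}\le C\eps\|\bz\|_{X_T}+C_\eps\|t^{-1/2}\nabla\bz\|_{L^2(Q)},
\end{equation}
with $C$ independent of $\eps$.
\end{prop}

\begin{proof}
Let $\bz$ be a smooth field and apply \eqref{Cacc} with $v=\hn\bz$ and $H=\frac12|v|^2$. Since $\pd_t\bz=\bm0$ on $\pd\Omega$,
\[
\inn{\pd_tv}{\vartheta^2v}=\int_\Omega\big(\vartheta^2(\bz-\Delta\bz)-2\vartheta(\nabla\vartheta\cdot\nabla)\bz\big)\cdot\pd_t\bz\,dx .
\]
By Young's inequality, the right-hand side of \eqref{Cacc} is at most
\[
\frac{\lambda_*}2\int_\Omega|\nabla\phi|^2H+C\eps^2\big(\|\pd_t\bz\|^2+\|\bz\|_{H^2}^2\big)+C\int_\Omega(1+|\bu|^2+|\nabla\psi|^2+|\pd_t\psi|)H .
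\]
Integrating in time and using \eqref{Serrin}, we obtain
\[
\big\|(1+|\bu|+|\nabla\phi|)\hn\bz\big\|_{L^2(Q)}^2\le C\big(\eps^2+S_q(\bu,T)^2\big)\|\bz\|_{X_T}^2+C\int_Q(|\nabla\psi|^2+|\pd_t\psi|)|\hn\bz|^2 .
\]
For $\psi=0$ this is \eqref{Car1}, which extends to $X_T$ by density. For $\psi$ as in \eqref{psi} it gives \eqref{Car2}, by Poincar\'e's inequality.
\end{proof}

\section{Strong well-posedness in three dimensions}\label{sec:strong}

\begin{thm}\label{thm:strong}
Assume \eqref{A1}--\eqref{A3} and one of \eqref{B1}, \eqref{B2}. Let $\bw_0\in\bV$, and let $\phi_0$ be measurable with $\|\phi_0\|_{L^\infty}\le k_0$, where $k_0<1$ in case \eqref{B1} and $k_0=1$ in case \eqref{B2}. Then there are $T^*\in(0,\infty]$ and a pair $(\bw,\phi)$ with initial value $(\bw_0,\phi_0)$ that is a strong solution on $[0,T]$ for every $T<T^*$. It has the following properties.
\begin{itemize}
\item \textup{Lifespan.} There are $c_*,C_*>0$, depending on the initial data only through $k_0$, such that $T^*>T_0:=c_*(1+\|\nabla\bw_0\|)^{-4}$ and
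\begin{equation}\label{bound}
\|\bw\|_{X_{T_0}}\le C_*\big(\|\nabla\bw_0\|+\|\PP\bff(\phi)\|_{L^2(0,T_0;\bH)}\big).
\end{equation}
\item \textup{Equations and regularity.} For $T<T^*$ we have $(\bM\cdot\nabla)\bw\in L^2(Q)$. Equations \eqref{model:u} and \eqref{model:w}, with the force written as $\bff(\phi)$, hold a.e.\ in $Q$ with a pressure $p\in L^2(0,T;H^1)$. The regularity \eqref{reg:phi} holds on $(\tau,T)$ for every $\tau>0$, and on $(0,T)$ if $\phi_0\in H^1(\Omega)$.
\item \textup{Weak--strong uniqueness.} Every weak solution on $[0,T]$, $T<T^*$, with initial value $(\bw_0,\phi_0)$ coincides with $(\bw,\phi)$.
\item \textup{Continuous dependence.} Let $(\bw_{0,n},\phi_{0,n})\to(\bw_0,\phi_0)$ in $\bV\times L^2(\Omega)$ with $\|\phi_{0,n}\|_{L^\infty}\le k_0$, and let $T<T^*$. For large $n$ the corresponding strong solutions exist on $[0,T]$, and they converge to $(\bw,\phi)$ in $X_T\times\big(C([0,T];L^2)\cap L^2(0,T;H^1)\big)$.
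\item \textup{Continuation.} If $T^*<\infty$, then $\|\bu\|_{L^r(0,T^*;L^q)}=\infty$ for every $q\in(3,\infty]$, and $1+\|\nabla\bw(t)\|\ge c\,(T^*-t)^{-1/4}$ with $c=c(k_0)>0$.
\end{itemize}
\end{thm}

\begin{remark}
In case \eqref{B2} one may take $\phi_0=1$ on an arbitrary measurable set and $\phi_0=-1$ on its complement. In case \eqref{B1} the theorem covers all separated data in \eqref{2Dclass}, which is the class in which \cite{GGGP,CL} prove well-posedness in two dimensions.
\end{remark}

\subsection{Uniform estimates for the linearized system}
Let $\cA(\phi)$ be the differential operator in \eqref{model:u}--\eqref{model:w} associated with $\fa$, so that $(\cA(\phi)\bz,\by)=\fa(\phi;\bz,\by)$ for $\by\in H^1_0(\Omega;\R^6)$. Its coefficients are Lipschitz functions of $\phi$. Hence
\begin{equation}\label{Apoint}
\begin{aligned}
|\cA(\phi)\bz|&\le C|\nabla^2\bz|+C(1+|\nabla\phi|)|\hn\bz|,\\
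|\cA(\phi)\bz-\cA(\psi)\bz|&\le C|\phi-\psi||\nabla^2\bz|+C(1+|\nabla\phi|+|\nabla\psi|)|\hn\bz| .
\end{aligned}
\end{equation}
We need the stationary $H^2$ estimate in a scale invariant form.

\begin{lem}\label{lem:ell}
Let $\ell\ge1$, and let $\psi:\overline\Omega\to[-1,1]$ be smooth with $|\nabla\psi|\le\ell$. Then
\[
\|\bz\|_{H^2}\le C\big(\|\PP\cA(\psi)\bz\|+\ell\|\nabla\bz\|+\ell^2\|\bz\|\big)\qquad\text{for all }\bz\in\bV^2,
\]
with $C$ independent of $\psi$ and $\ell$.
\end{lem}

\begin{proof}
Write $\bz=(\bv,\bx)$ and $\PP\cA(\psi)\bz=(\bg_1,\bg_2)$. For a small constant $\delta$, cover $\overline\Omega$ with bounded overlap by balls $B_i$ of radius $\delta/\ell$ centred in $\overline\Omega$. Take a subordinate partition of unity with $|\nabla^k\zeta_i|\le C(\ell/\delta)^k$, $k=1,2$. If $\delta$ is small, each $\Omega_i=\Omega\cap B_i$ is star-shaped with respect to a ball of comparable radius, and $\psi$ oscillates by at most $C\delta$ on it.

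Apply to $\zeta_i\bx$ the $H^2$ estimate in $\Omega$ for the Lam\'e operator with coefficients frozen at the centre of $B_i$. The frozen coefficients range over a compact set, so
\[
\|\zeta_i\bx\|_{H^2}\le C\delta\|\zeta_i\bx\|_{H^2}+C_\delta\big\||\bg_2|+\ell|\nabla\bz|+\ell^2|\bz|\big\|_{L^2(\Omega_i)} .
\]
Fixing $\delta$ small and summing the squares gives the bound for $\bx$.

For $\bv$, there is $p\in H^1(\Omega)$ with $\nabla p=\bg_1+\div\bm S$, where the stress satisfies $|\bm S|\le C|\hn\bz|$. Let $p_i$ be the mean of $p$ over $\Omega_i$. Bogovski\u\i's estimate on star-shaped domains \cite[Lemma III.3.1]{Galdi} is scale invariant, and by duality it gives
\[
\|p-p_i\|_{L^2(\Omega_i)}\le C\big(\ell^{-1}\|\bg_1\|_{L^2(\Omega_i)}+\|\hn\bz\|_{L^2(\Omega_i)}\big).
\]
Therefore $\tilde p=\sum\zeta_i(p-p_i)$ satisfies $\ell\|\tilde p\|+\|\nabla\tilde p-\nabla p\|\le C(\|\bg_1\|+\ell\|\nabla\bz\|)$. With $\nu=(\eta+\eta_r)(\psi)$ we also have $|{-\nu\Delta\bv}+\nabla p|\le|\bg_1|+C\ell|\hn\bz|$. Dividing by $\nu$ we find
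\[
\|{-\Delta\bv}+\nabla(\tilde p/\nu)\|\le C(\|\bg_1\|+\ell\|\nabla\bz\|),
\]
and the $H^2$ estimate for the Stokes operator finishes the proof.
\end{proof}

Let $\phi$ be driven by $\bu$, with $S_q(\bu,T)\le1$, and define
\[
\cL\bz=\cL_{\phi,\bu}\bz=\PP\big[\rho(\phi)\pd_t\bz+(\bM\cdot\nabla)\bz+\cA(\phi)\bz\big].
\]
By \eqref{Car1} and \eqref{Apoint}, each of the three terms is bounded in $L^2(Q)$ by $C\|\bz\|_{X_T}$. For $\by,\bz\in X_T$ we have
\begin{equation}\label{product}
(\rho\bz,\by)\Big|_s^t=\int_s^t\big(\rho\,\pd_t\bz+(\bM\cdot\nabla)\bz,\by\big)+\big(\rho\,\pd_t\by+(\bM\cdot\nabla)\by,\bz\big)\,d\tau .
\end{equation}
For smooth fields this follows by testing the equation for $\rho$ with $\bz\cdot\by$, and in general by density. In particular,
\begin{equation}\label{energy}
\frac12\frac d{dt}\int_\Omega\rho|\bz|^2dx+\fa(\phi;\bz,\bz)=(\cL\bz,\bz).
\end{equation}
By subdividing $[0,T]$, both identities hold whenever $S_q(\bu,T)<\infty$. Consequently, if $\bw=(\bu,\bo)\in X_T$ and $\phi$ is driven by $\bu$, then $(\bw,\phi)$ is a strong solution exactly when $\cL_{\phi,\bu}\bw=\PP\bff(\phi)$. In that case \eqref{kinetic} is an equality for all $s\le t$.

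\begin{prop}\label{prop:lin}
There are $\kappa_*\in(0,1)$ and $C_*$ such that, if $S_q(\bu,T)\le\kappa_*$, the map $\bz\mapsto(\cL\bz,\bz(0))$ is an isomorphism from $X_T$ onto $L^2(0,T;\bH)\times\bV$, and
\begin{equation}\label{maxreg}
\|\bz\|_{X_T}\le C_*\big(\|\cL\bz\|_{L^2(Q)}+\|\nabla\bz(0)\|\big).
\end{equation}
\end{prop}

\begin{proof}
Step 1 (Zero initial data): Let $\bz$ be a smooth field vanishing near $t=0$, and put $\bg=\cL\bz$. Multiply \eqref{energy} by $1/t$ and integrate by parts in time:
\[
\int_0^T\frac1{2t^2}\int_\Omega\rho|\bz|^2dx+\frac1t\fa(\phi;\bz,\bz)\,dt\le\|\bg\|_{L^2(Q)}\|t^{-1}\bz\|_{L^2(Q)} .
\]
Hence
\begin{equation}\label{Hardy}
\|t^{-1}\bz\|_{L^2(Q)}+\|t^{-1/2}\nabla\bz\|_{L^2(Q)}\le C\|\bg\|_{L^2(Q)} .
\end{equation}
Let $S_q(\bu,T)\le\kappa_\eps$, take $\psi$ from Lemma \ref{lem:psi}, and put $\tilde\bg=\PP[\rho(\phi)\pd_t\bz+\cA(\psi)\bz]$. From \eqref{Apoint}, \eqref{psi}, \eqref{Car2} and \eqref{Hardy},
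\[
\|\tilde\bg\|_{L^2(Q)}\le C\eps\|\bz\|_{X_T}+C_\eps\|\bg\|_{L^2(Q)} .
\]
Testing the definition of $\tilde\bg$ with $\pd_t\bz$, and using the symmetry of $\fa$ and \eqref{psi}, gives
\[
\int_\Omega\rho|\pd_t\bz|^2dx+\frac12\frac d{dt}\fa(\psi;\bz,\bz)\le(\tilde\bg,\pd_t\bz)+\frac{C_\eps}t\|\nabla\bz\|^2 .
\]
Lemma \ref{lem:ell} with $\ell=(C_\eps/t)^{1/2}$ gives
\[
\|\bz\|_{H^2}\le C\big(\|\tilde\bg\|+\|\pd_t\bz\|\big)+C_\eps\big(t^{-1/2}\|\nabla\bz\|+t^{-1}\|\bz\|\big).
\]
In the last two inequalities, every term carrying a factor $C_\eps$ is controlled by \eqref{Hardy}. So
\[
\|\bz\|_{X_T}\le C\|\tilde\bg\|_{L^2(Q)}+C_\eps\|\bg\|_{L^2(Q)}\le C\eps\|\bz\|_{X_T}+C_\eps\|\bg\|_{L^2(Q)},
\]
with $C$ independent of $\eps$. Fix $\eps$ with $C\eps\le\frac12$ and set $\kappa_*=\kappa_\eps$. By density, \eqref{maxreg} holds on $X_T^0$.

Step 2 (Solvability): The operator $\PP\cA(0)$ is self-adjoint and positive, with form domain $\bV$. By Stokes and Lam\'e regularity its domain is $\bV^2$. Hence $\cL_0=\pd_t+\PP\cA(0)$ is an isomorphism from $X_T^0$ onto $L^2(0,T;\bH)$. For $\sigma\in[0,1]$, the operator $\sigma\cL+(1-\sigma)\cL_0$ has density $\sigma\rho+1-\sigma$ and mass flux $\sigma\bM$, which satisfy the same continuity equation. Its viscosities, such as $\sigma\eta(\cdot)+(1-\sigma)\eta(0)$, obey the bounds in \eqref{A3}. So Step 1 applies uniformly in $\sigma$, and by the method of continuity $\cL:X_T^0\to L^2(0,T;\bH)$ is an isomorphism.

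Step 3 (General initial data): For $\bz_0\in\bV$, the function $\by(t)=e^{-t\PP\cA(0)}\bz_0$ satisfies $\|\by\|_{X_T}\le C\|\nabla\bz_0\|$, and so $\|\cL\by\|_{L^2(Q)}\le C\|\nabla\bz_0\|$. Apply Steps 1 and 2 to $\bz-\by$.
\end{proof}

\subsection{Existence}\label{sec:exist}
Take $q=6$ and $r=4$. Let $C_f$ bound $\|\bff(\phi)\|$ for $|\phi|\le1$, and put
\[
R=C_*(\|\nabla\bw_0\|+C_f),\qquad\mathcal B=\{\tilde\bw\in X_T:\|\tilde\bw\|_{X_T}\le R\}.
\]
The set $\mathcal B$ is convex and compact in $L^2(Q)$. For $\tilde\bw=(\tilde\bu,\tilde\bo)\in\mathcal B$ we have $S_6(\tilde\bu,T)\le T^{1/2}+CT^{1/4}R$. This is at most $\kappa_*$ when $T\le2T_0$ and $c_*$ is small. Let $\phi$ be the phase field driven by $\tilde\bu$ with $\phi(0)=\phi_0$. Define $\mathcal T\tilde\bw=\bw$ by
\[
\cL_{\phi,\tilde\bu}\bw=\PP\bff(\phi),\qquad\bw(0)=\bw_0 .
\]
By Proposition \ref{prop:lin}, $\mathcal T$ maps $\mathcal B$ into itself.

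To see that $\mathcal T$ is continuous, let $\tilde\bw_n\to\tilde\bw$ in $L^2(Q)$ within $\mathcal B$. By Lemma \ref{lem:CH}(iii), $\phi_n\to\phi$ in $L^2(0,T;H^1)$. Composition with a Lipschitz function is continuous on $H^1(\Omega)$ \cite{MM}. Hence the corresponding operators satisfy $\cL_n\bz\to\cL\bz$ in $L^2(Q)$ for every smooth field $\bz$. Since they are uniformly bounded, this holds for every $\bz\in X_T$. For $\bw_n=\mathcal T\tilde\bw_n$, estimate \eqref{maxreg} now gives
\begin{equation}\label{cont}
\begin{aligned}
\|\bw_n-\bw\|_{X_T}\le C_*\big(&\|\bff(\phi_n)-\bff(\phi)\|_{L^2(Q)}+\|(\cL-\cL_n)\bw\|_{L^2(Q)}\\
&+\|\nabla(\bw_n-\bw)(0)\|\big)\to0 .
\end{aligned}
\end{equation}
Schauder's theorem yields a fixed point. It is a strong solution, and \eqref{bound} follows from \eqref{maxreg}. The pressure is given by the Helmholtz decomposition in $L^2(Q)$. Since $\phi(\tau)\in H^1(\Omega)$ for almost every $\tau$, the regularity statements follow from Lemma \ref{lem:CH}(iv).

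\subsection{Weak--strong uniqueness}
Let $(\bw_1,\phi_1)$ be a weak and $(\bw_2,\phi_2)$ a strong solution with the same initial value. Both phase fields take values in $I$. In this subsection $\bw=\bw_1-\bw_2$, $\bu=\bu_1-\bu_2$, $\phi=\phi_1-\phi_2$, and
\[
Y^2=\sup_{[0,T]}\|\bw\|^2+\int_0^T\|\nabla\bw\|^2dt,\qquad N=\sup_{[0,T]}\|\phi\|_{L^3} .
\]

\begin{lem}\label{lem:L3}
For all sufficiently small $T$ we have $N\le CT^{1/8}Y$.
\end{lem}

\begin{proof}
Let $\eps$ be a small constant to be fixed, and let $T$ be so small that $S_\infty(\bu_2,T)\le\kappa_\eps\le\eps$. By \eqref{H-1}, $\int_0^t\|\phi\|^2d\tau\le Ct^2Y^2$. Summation over dyadic time intervals gives
\begin{equation}\label{low}
\int_0^Tt^{-7/4}\|\phi\|^2dt\le CT^{1/4}Y^2 .
\end{equation}
The difference satisfies $\inn{\pd_t\phi}\zeta+(\bg,\nabla\zeta)=0$ with $\bg=\bj_1-\bj_2-\phi_1\bu-\phi\bu_2$. By \eqref{flux},
\[
|\bg-\lambda(\cdot,\phi_1)\nabla\phi|\le C(|\phi||\nabla\phi_2|+e),\qquad e:=|\bu|+(1+|\bu_2|)|\phi|+|\nabla K|\star|\phi| .
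\]
Consider the quantities
\[
A=\int_Q|\phi||\nabla\phi|^2,\quad B=\int_Q|\phi|^3|\nabla\phi_2|^2,\quad E=\int_Q|\phi|e^2,\quad P=\int_Q\frac{|\phi|^3}t .
\]
They are finite because $|\phi|\le2$ and \eqref{low} holds. Testing with $|\phi|\phi$ gives
\[
N^3+A\le C(B+E).
\]
To estimate $B$, apply Lemma \ref{lem:Cacc} to the phase field $\phi_2$, with $\vartheta=\phi_2-\psi$, $v=\phi$ and $H=|\phi|^3$. The first term on the right of \eqref{Cacc} is
\[
-3\big(\bg,\nabla(\vartheta^2|\phi|\phi)\big)\le C\eps\int_\Omega|\phi||\bg|\big(|\nabla\phi|+|\phi||\nabla\phi_2|+|\phi||\nabla\psi|\big)\,dx .
\]
Integrate \eqref{Cacc} over $(\tau,T)$ and let $\tau\to0$, noting that $\|\phi(\tau)\|_{L^3}\to0$. With Young's inequality and \eqref{psi} we get
\[
B\le C\eps(A+B)+CE+C_\eps P .
\]
Moreover, since $\int_0^T\|\bu\|_{L^3}^2dt\le CT^{1/2}Y^2$,
\[
E\le N\int_0^T\|e\|_{L^3}^2dt\le CNT^{1/2}Y^2+C\eps^2N^3 .
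\]
We now fix $\eps$ small and combine these bounds into
\[
N^3+A\le C(NT^{1/2}Y^2+P).
\]
Finally, $\|\phi\|_{L^3}\le\|\phi\|^{4/7}\|\phi\|_{L^9}^{3/7}$ implies $t^{-1}\|\phi\|_{L^3}^3\le\delta\|\phi\|_{L^9}^3+C_\delta t^{-7/4}\|\phi\|^3$ for every $\delta>0$. Sobolev's inequality for $|\phi|^{3/2}$ gives $\int_0^T\|\phi\|_{L^9}^3dt\le C(A+N^3)$. By \eqref{low},
\[
P\le C\delta(A+N^3)+C_\delta NT^{1/4}Y^2 .
\]
For small $\delta$ we conclude that $N^3\le CNT^{1/4}Y^2$.
\end{proof}

For $i=1,2$ define the residual
\[
\mathcal R_i(\bz,\by)=\big(\rho_i\pd_t\bz+(\bM_i\cdot\nabla)\bz-\bff(\phi_i),\by\big)+\fa(\phi_i;\bz,\by).
\]
Let $\bz$ be a smooth field. Take \eqref{kinetic} for $\bw_1$ with $s=0$, subtract \eqref{weak:w}, and add the equation for $\rho_1$ tested with $\frac12|\bz|^2$. The result is
\begin{equation}\label{relative}
\frac12\int_\Omega\rho_1|\bw_1-\bz|^2dx\,\Big|_0^t+\int_0^t\fa(\phi_1;\bw_1-\bz,\bw_1-\bz)\,d\tau\le-\int_0^t\mathcal R_1(\bz,\bw_1-\bz)\,d\tau .
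\end{equation}
The bound $\bj_1\in L^2(Q)$ is too weak to extend this to $\bz\in X_T$. However, with $\Lambda_i=\Lambda(\cdot,\phi_i)\in L^\infty(Q)$, formula \eqref{flux} and an integration by parts give, for $\by\in\bV$,
\begin{equation}\label{ibp}
\big((\bM_i\cdot\nabla)\bz,\by\big)=\big(([\rho_i\bu_i-\rho'\bh(\phi_i)]\cdot\nabla)\bz,\by\big)+\rho'\int_\Omega\Lambda_i(\Delta\bz\cdot\by+\nabla\bz:\nabla\by)\,dx .
\end{equation}
The term with $\rho_i\bu_i$ is at most $C\|\bu_i\|\|\nabla\bz\|_{L^3}\|\by\|_{L^6}$. Thus $\int_0^t\mathcal R_1\,d\tau$ is continuous on $X_T\times L^2(0,T;\bV)$, and \eqref{relative} holds for $\bz=\bw_2$.

We have $\mathcal R_2(\bw_2,\bw)=0$. In the form \eqref{ibp}, the difference $\mathcal R_1-\mathcal R_2$ contains no derivative of $\phi$. H\"older's inequality with exponents $2,3,6$ therefore gives
\[
|\mathcal R_1(\bw_2,\bw)|\le C\big(\|\phi\|_{L^3}\,\Gamma+\|\bu\|\,\|\nabla\bw_2\|_{L^3}\big)\|\nabla\bw\|,
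\]
where $\Gamma=1+\|\pd_t\bw_2\|+\|\bw_2\|_{H^2}+\|\bu_2\|_{L^\infty}\|\nabla\bw_2\|\in L^2(0,T)$. By \eqref{relative} and Lemma \ref{lem:L3},
\[
Y^2\le C\big(T^{1/8}\|\Gamma\|_{L^2(0,T)}+\|\nabla\bw_2\|_{L^2(0,T;L^3)}\big)Y^2 .
\]
So $Y=0$ and $N=0$ for small $T$.

Let $t_1$ be the largest time up to which the solutions agree; it exists by weak continuity. On $[0,t_1]$ the weak solution satisfies \eqref{kinetic} with equality, so \eqref{kinetic} holds with $s=t_1$. If $t_1$ were not the final time, the argument could be restarted at $t_1$, a contradiction.

\subsection{Continuation and continuous dependence}
Existence and uniqueness give a maximal strong solution on an interval $[0,T^*)$. Its phase field stays in $I(k_0)$. Hence the existence time starting from any $t<T^*$ is at least $c(1+\|\nabla\bw(t)\|)^{-4}$, with $c=c(k_0)$. This is the stated blow-up rate. Suppose that $T^*<\infty$ and $\bu\in L^r(0,T^*;L^q)$. For $s$ close to $T^*$, the smallness condition of Proposition \ref{prop:lin} holds on $[s,t]$ for all $t<T^*$. Then \eqref{maxreg} bounds $\|\nabla\bw(t)\|$ uniformly in $t$, which contradicts the blow-up rate.

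For continuous dependence, let $T$ be the existence time corresponding to the bound $1+\|\nabla\bw_0\|$ on the initial gradient. For large $n$ the solutions $\bw_n$ then lie in a common set $\mathcal B$ as in Section \ref{sec:exist}. Every subsequence has a further subsequence converging in $L^2(Q)$ to some $\tilde\bw$. Lemma \ref{lem:CH}(iii) and \eqref{cont} allow the initial data to vary, and show that $\bw_n\to\mathcal T\tilde\bw$ in $X_T$ along this subsequence. So $\tilde\bw=\mathcal T\tilde\bw$, and $\tilde\bw=\bw$ by uniqueness. Thus the whole sequence converges. On a compact subinterval of $[0,T^*)$ the norm $\|\nabla\bw\|$ is bounded, and all phase fields stay in $I(k_0)$, so finitely many such steps cover it. Theorem \ref{thm:strong} is proved. \qed

\section{Regularity of weak solutions}\label{sec:weak}
Let $(\bw,\phi)$ be a weak solution on $[0,\infty)$. A time $t>0$ is \emph{regular} if $\bw\in H^1(J;\bH)\cap L^2(J;\bV^2)$ for some open interval $J\ni t$. The other positive times form the \emph{singular set} $\Sigma$, which is closed in $(0,\infty)$.

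\begin{thm}\label{thm:weak}
Assume \eqref{A1}--\eqref{A3} and one of \eqref{B1}, \eqref{B2}. Let $(\bw,\phi)$ be any weak solution on $[0,\infty)$, with $|\overline{\phi(0)}|<1$ in case \eqref{B1}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In case \eqref{B1}, for every $\tau>0$ there is $\delta>0$, depending on the solution only through $\overline{\phi(0)}$, such that $\|\phi(t)\|_{L^\infty}\le1-\delta$ for all $t\ge\tau$.
\item If $\bu\in L^r(t_0,t_1;L^q)$ with $\frac2r+\frac3q=1$ and $3<q\le\infty$, then $\Sigma\cap(t_0,t_1]=\emptyset$.
\item $\Sigma$ has zero $\frac12$-dimensional Hausdorff measure.
\item For a finite energy weak solution, $\Sigma$ is bounded and $\|\nabla\bw(t)\|\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (i) is Lemma \ref{lem:sep} with $k_*$ so close to $1$ that $C_s(1-k_*)|\Omega|^{1/3}\le\tau$.

Fix $\tau>0$. Call $s>\tau$ \emph{good} if $\bw(s)\in\bV$ and \eqref{kinetic} holds from time $s$. Almost every $s>\tau$ is good. By (i) and Theorem \ref{thm:strong}, after a good time the weak solution coincides with the maximal strong solution starting there, as long as the latter exists. That solution exists at least until
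\begin{equation}\label{life}
s+c_\tau(1+\|\nabla\bw(s)\|)^{-4},
\end{equation}
where $c_\tau>0$ does not depend on $s$.

(ii) By the continuation criterion, the strong solution starting at a good time $s\in(t_0,t_1)$ exists beyond $t_1$. Since $\tau$ is arbitrary, $s$ can be taken arbitrarily close to $t_0$.

(iii) If $t\in\Sigma$ and $t>\tau$, the time \eqref{life} is at most $t$ for every good $s<t$. Thus $g=(1+\|\nabla\bw\|)^2$ satisfies $g(s)\ge c_\tau^{1/2}(t-s)^{-1/2}$ for a.e.\ $s\in(\tau,t)$, and
\[
\limsup_{h\to0}h^{-1/2}\int_{t-h}^{t+h}g\,ds>0 .
\]
For a locally integrable function $g$, the set of $t$ with this property has zero $\frac12$-dimensional Hausdorff measure \cite[\S2.4]{EG}.

(iv) The energy is bounded below, so \eqref{total} gives $\int_0^\infty\|\nabla\bw\|^2+\|\nabla\mu\|^2dt<\infty$. Let $h=c_\tau/32$. For large $t$ we can pick good times $s_t\in(t-h,t)$ with $\|\nabla\bw(s_t)\|\to0$ as $t\to\infty$. Once $\|\nabla\bw(s_t)\|\le1$, the time \eqref{life} exceeds $t$, and $t$ is regular. Since $\|\PP\bff(\phi)\|\le\|\phi\nabla\mu\|\le\|\nabla\mu\|$, estimate \eqref{bound} gives
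\[
\|\nabla\bw(t)\|\le C\big(\|\nabla\bw(s_t)\|+\|\nabla\mu\|_{L^2(s_t,\infty;L^2)}\big)\to0 . \qedhere
\]
\end{proof}

\section{Non-existence for non-separated initial data}\label{sec:non}

\begin{thm}\label{thm:non}
Assume \eqref{A1}--\eqref{A3}, \eqref{B1} and $\overline\rho_1\ne\overline\rho_2$. There are $\bu_0\in\HH^1_\sigma$ and $\phi_0\in H^1(\Omega)$, smooth away from one point, with
\[
0\le\phi_0<1,\qquad\overline{\phi_0}\le\tfrac12,\qquad F'(\phi_0)\in H^1(\Omega),
\]
such that for every $\bo_0\in L^2(\Omega;\R^3)$ and every $T>0$, no weak solution with initial value $(\bu_0,\bo_0,\phi_0)$ satisfies
\begin{equation}\label{class}
\bu\in L^\infty(0,T;\HH^1_\sigma)\cap H^1(0,T;\HH_\sigma).
\end{equation}
\end{thm}

\begin{remark}
The theorem applies to the potential \eqref{log} with constant mobility and viscosities, and its proof does not use \eqref{kinetic}. For matched densities and constant coefficients, local strong solutions exist by \cite{HKP}. The failure concerns the initial time only: Theorem \ref{thm:weak} still applies to the weak solutions with these data.
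\end{remark}

\begin{proof}
Step 1 (The data): Assume $0\in\Omega$. Choose an increasing sequence $k_n\in[\frac34,1)$, $n\ge1$, with
\[
L_n:=\inf_x\Lambda(x,k_n)\ge32^n .
\]
This is possible because $F'(s)\to\infty$ as $s\to1$. Note that $\sup_x\Lambda(x,k_n)\le L_n+C$. Let $I_n=[-k^*,k^*]$ be the interval given by Lemma \ref{lem:sep} for $k_0=\frac12$ and $k_*=k_n$. Put
\[
b_n(x,s)=\Lambda(x,k_n)-\Lambda(x,s),\qquad\Psi_n(x,s)=\int_s^{k_n}b_n(x,\sigma)\,d\sigma\ge0 .
\]
Then $\Psi_n\le CL_n$ for $s\in[0,k_n]$. Since $\lambda$ is bounded above and below on $\Omega\times I_n$, there is $D_n\ge1$ with
\begin{equation}\label{Dn}
|b_n|\le D_n,\qquad b_n^2\le D_n^2\Psi_n\qquad\text{on }\Omega\times I_n .
\end{equation}
Now choose radii $1>\ell_1>R_1>\ell_2>R_2>\dots$, one after the other, so small that $B_{\ell_1}\subset\Omega$, $|B_{\ell_1}|\le\frac12|\Omega|$, and
\begin{subequations}
\begin{gather}
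\ell_n\max_{[0,k_n]}(1+|F'|+|F''|)^2\le2^{-n},\label{r1}\\
R_n\le\min\{\ell_n/2,\,D_n^{-2}\},\qquad D_n\int_{|y|>\ell_n/(2R_n)}e^{-|y|/D_n}dy\le1,\label{r2}\\
\ell_{n+1}\le R_n^2/L_n,\qquad D_n\ell_{n+1}^{1/4}\le R_n^3 .\label{r3}
\end{gather}
\end{subequations}
Let $\zeta\in C_c^\infty(B_1)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Let $\bm U\ne\bm0$ be a divergence-free field in $C_c^\infty(B_{1/2}\setminus\overline{B_{1/4}};\R^3)$. With $A_n=2^{-n}R_n^{-1/2}$ define
\[
\phi_0(x)=\sum_{n\ge1}k_n\big(\zeta(x/\ell_n)-\zeta(x/R_n)\big),\qquad\bu_0(x)=\sum_{n\ge1}A_n\bm U(x/R_n).
\]
In each sum the terms have disjoint supports, and $\phi_0=0$ on the support of every $\bm U(\cdot/R_n)$. The $n$th term of $\phi_0$ takes values in $[0,k_n]$. In three dimensions $\|\nabla[g(\cdot/R)]\|^2=R\|\nabla g\|_{L^2(\R^3)}^2$. So $\bu_0\in\HH^1_\sigma$, and \eqref{r1} gives $\phi_0,F'(\phi_0)\in H^1(\Omega)$.

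Suppose that a weak solution satisfies \eqref{class}. Below, $n$ is large, and $C$ may depend on the solution but not on $n$. We drop the index $n$ from $R,L,D,A$ and $\Psi$.

Step 2 (The inner scales disappear): Since $\{|\phi_0|>k_n\}\subset B_{\ell_{n+1}}$, Lemma \ref{lem:sep} shows that $\phi(t)$ takes values in $I_n$ for $t\ge\tau:=C_s|B_1|^{1/3}\ell_{n+1}$. Testing \eqref{weak:phi} with $\phi-\phi_0$ and using \eqref{jlower} gives
\[
\tfrac12\|\phi(\tau)-\phi_0\|^2=\int_0^\tau-(\bj,\nabla\phi)+(\bj-\phi\bu,\nabla\phi_0)\,dt\le C\tau^{1/2} .
\]
By \eqref{r3}, therefore,
\begin{equation}\label{early}
\tau\le CR^2/L,\qquad D\|\phi(\tau)-\phi_0\|\le CR^3 .
\end{equation}
Let $\chi(x)=e^{-|x|/(DR)}$ and $\hat\phi=k_n(1-\zeta(\cdot/R))$. Then $\hat\phi=\phi_0$ for $\ell_{n+1}<|x|<\ell_n/2$, and $\Psi(\cdot,\hat\phi)=0$ outside $B_R$. From \eqref{Dn}, \eqref{r2}, \eqref{r3} and \eqref{early},
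\begin{equation}\label{initial}
\int_\Omega\Psi(\cdot,\phi(\tau))\chi\le\int_\Omega\Psi(\cdot,\hat\phi)\chi+D\int_\Omega\big(|\phi(\tau)-\phi_0|+|\phi_0-\hat\phi|\big)\chi\le CLR^3 .
\end{equation}

Step 3 (The droplet dissolves quickly): For $t\ge\tau$ let $b=b_n(\cdot,\phi)$. By \eqref{flux}, $|\bj+\nabla b|\le C$. Test \eqref{weak:phi} with $-b\chi$ and use $|\nabla\chi|=\chi/(DR)$:
\[
\frac d{dt}\int_\Omega\Psi(\cdot,\phi)\chi+\frac12\int_\Omega|\nabla b|^2\chi\le\frac C{D^2R^2}\int_\Omega b^2\chi+C\int_\Omega(1+|\bu|^2)\chi .
\]
By \eqref{Dn}, the first term on the right is at most $CR^{-2}\int_\Omega\Psi(\cdot,\phi)\chi$. By \eqref{class} and \eqref{r2}, the second is at most $C\|\chi\|_{L^{3/2}}\le CD^2R^2\le CR$. Gronwall's inequality and \eqref{initial} yield
\begin{equation}\label{diss}
\int_\tau^{\tau+R^2}\!\!\int_\Omega\Big(|\nabla b|^2+\frac{b^2}{D^2R^2}\Big)\chi\,dx\,dt\le CLR^3 .
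\end{equation}
We have $DR\le1$, and $\chi\ge e^{-1}$ on $B_R$. So Sobolev's inequality for $b\chi^{1/2}$ gives $\int_\tau^{\tau+R^2}\|b\|_{L^6(B_R)}^2dt\le CLR^3$. Hence there is a time $t_n\in(\tau,\tau+R^2L^{-3/4})$ with
\[
R^{-3}\int_{B_R}|b(t_n)|^6dx\le CL^{21/4} .
\]
For fixed $s<1$ we have $b\ge L-\sup_x\Lambda(x,s)$ on $\{\phi\le s\}$. As $\frac{21}4<6$, it follows that $R^{-3}|B_R\cap\{\phi(t_n)\le s\}|\to0$. Thus $R^{-3}\int_{B_R}|1-\phi(t_n)|\,dx\to0$.

Put $\bv=\bm U(\cdot/R)$. On the support of $\bv$ we have $\phi_0=0$. Together with \eqref{early} this shows that
\begin{equation}\label{change}
R^{-3}\int_\Omega\rho(\phi)|\bv|^2dx\,\Big|_\tau^{t_n}\longrightarrow\rho'\int_{\R^3}|\bm U|^2dy\ne0\qquad\text{as }n\to\infty .
\end{equation}

Step 4 (The momentum balance): On the support of $\bv$ we also have $\bu_0=A\bv$. Take \eqref{weak:w} with $\bz=(\bv,\bm0)$, and subtract the equation for $\rho$ tested with $\frac A2|\bv|^2$:
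\begin{equation}\label{balance}
\begin{aligned}
\frac A2\int_\Omega\rho|\bv|^2dx\,\Big|_\tau^{t_n}={}&-\big(\rho(\bu-\bu_0),\bv\big)\Big|_\tau^{t_n}+\int_\tau^{t_n}\big((\bM\cdot\nabla)\bv,\bu-\bu_0\big)\,dt\\
&+\int_\tau^{t_n}(\bff(\phi),\bz)-\fa(\phi;\bw,\bz)\,dt .
\end{aligned}
\end{equation}
By \eqref{early}, $t_n\le CR^2L^{-3/4}$. So \eqref{class} gives
\[
\|\bu(t)-\bu_0\|\le Ct_n^{1/2}\le CRL^{-3/8}\qquad\text{for }t\le t_n .
\]
Since $\|\bv\|\le CR^{3/2}$, the first term on the right of \eqref{balance} is at most $CR^{5/2}L^{-3/8}$ in modulus.

Next, $|\bM|\le C(1+|\bu|+|\nabla b|)$ and $\|\bu\|_{L^2(B_R)}\le CR$. By \eqref{diss}, the norm of $\bM$ in $L^2(B_R\times(\tau,t_n))$ is at most $CL^{1/2}R^{3/2}$. The second term is therefore bounded by
\[
C\|\nabla\bv\|_{L^\infty}\cdot L^{1/2}R^{3/2}\cdot t_n^{1/2}\cdot RL^{-3/8}\le CR^{5/2}L^{-1/4} .
\]
The third term is bounded by $Ct_n\|\nabla\bv\|\sup_t(1+\|\nabla\bu\|+\|\bo\|)\le CR^{5/2}L^{-3/4}$.

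Dividing \eqref{balance} by $\frac12AR^3=2^{-n-1}R^{5/2}$, we find that the left-hand side of \eqref{change} is at most $C2^nL_n^{-1/4}\le C2^{-n/4}$ in modulus. This contradicts \eqref{change}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGGi} H.~Abels, H.~Garcke and A.~Giorgini, Global regularity and asymptotic stabilization for the incompressible Navier--Stokes--Cahn--Hilliard model with unmatched densities, \emph{Math. Ann.} 389 (2024).
\bibitem{AGG} H.~Abels, H.~Garcke and G.~Gr\"un, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, \emph{Math. Models Methods Appl. Sci.} 22 (2012).
\bibitem{Bandle} C.~Bandle, On symmetrizations in parabolic equations, \emph{J. Analyse Math.} 30 (1976).
\bibitem{CHLS} K.~S.~Chan, B.~Hao, K.~F.~Lam and B.~Stinner, On a phase field model for binary mixtures of micropolar fluids with non-matched densities and moving contact lines, arXiv preprint (2025).
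\bibitem{CL} K.~S.~Chan and K.~F.~Lam, Two phase micropolar fluid flow with nonlocal energies: Existence theory, nonpolar limits and nonlocal-to-local convergence, arXiv preprint (December 2025).
\bibitem{CKRS} P.~Colli, P.~Krej\v c\'\i, E.~Rocca and J.~Sprekels, Nonlinear evolution inclusions arising from phase change models, \emph{Czechoslovak Math. J.} 57 (2007).
\bibitem{DM} R.~Danchin and P.~B.~Mucha, The incompressible Navier--Stokes equations in vacuum, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{Eringen} A.~C.~Eringen, Theory of micropolar fluids, \emph{J. Math. Mech.} 16 (1966).
\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{FS} C.~Fefferman and E.~M.~Stein, $H^p$ spaces of several variables, \emph{Acta Math.} 129 (1972).
\bibitem{Fri1} S.~Frigeri, Global existence of weak solutions for a nonlocal model for two-phase flows of incompressible fluids with unmatched densities, \emph{Math. Models Methods Appl. Sci.} 26 (2016).
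\bibitem{Fri2} S.~Frigeri, On a nonlocal Cahn--Hilliard/Navier--Stokes system with degenerate mobility and singular potential for incompressible fluids with different densities, \emph{Ann. Inst. H. Poincar\'e C} 38 (2021).
\bibitem{GGGP} C.~G.~Gal, A.~Giorgini, M.~Grasselli and A.~Poiatti, Global well-posedness and convergence to equilibrium for the Abels--Garcke--Gr\"un model with nonlocal free energy, \emph{J. Math. Pures Appl.} 178 (2023); arXiv:2212.03512.
\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{GL} G.~Giacomin and J.~L.~Lebowitz, Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits, \emph{J. Stat. Phys.} 87 (1997).
\bibitem{Gio3D} A.~Giorgini, Existence and stability of strong solutions to the Abels--Garcke--Gr\"un model in three dimensions, \emph{Interfaces Free Bound.} 24 (2022).
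\bibitem{Gio} A.~Giorgini, On the separation property and the global attractor for the nonlocal Cahn--Hilliard equation in three dimensions, arXiv:2303.06013.
\bibitem{HKP} C.~Hurm, P.~Knopf and A.~Poiatti, Nonlocal-to-local convergence rates for strong solutions to a Navier--Stokes--Cahn--Hilliard system with singular potential, arXiv:2403.10947.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Leray} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934).
\bibitem{MM} M.~Marcus and V.~J.~Mizel, Every superposition operator mapping one Sobolev space into another is continuous, \emph{J. Funct. Anal.} 33 (1979).
\bibitem{PZZ} M.~Paicu, P.~Zhang and Z.~Zhang, Global unique solvability of inhomogeneous Navier--Stokes equations with bounded density, \emph{Comm. Partial Differential Equations} 38 (2013).
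\bibitem{Poi} A.~Poiatti, The 3D strict separation property for the nonlocal Cahn--Hilliard equation with singular potential, \emph{Anal. PDE} 18 (2025); arXiv:2303.07745.
\bibitem{PS} A.~Poiatti and A.~Signori, Regularity results and optimal velocity control of the convective nonlocal Cahn--Hilliard equation in 3D, \emph{ESAIM Control Optim. Calc. Var.} 30 (2024); arXiv:2304.12074.
\bibitem{Prodi} G.~Prodi, Un teorema di unicit\`a per le equazioni di Navier--Stokes, \emph{Ann. Mat. Pura Appl.} 48 (1959).
\bibitem{Scheffer} V.~Scheffer, Turbulence and Hausdorff dimension, in \emph{Turbulence and Navier--Stokes Equations}, Lecture Notes in Math. 565, Springer, 1976.
\bibitem{Serrin} J.~Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 9 (1962).
\bibitem{Talenti} G.~Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976).
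\end{thebibliography}

\end{document}
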